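# Lepton asymmetry from right-handed neutrino magnetic moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the lepton asymmetry that the dimension 5 electroweak moment of right-handed neutrinos induces in their decays. The known term, linear in the moment, is cancelled exactly by a radiative decay of the same order. A quadratic term survives if there are at least three generations. We obtain it in closed form and derive its optimal upper bound. Given a thermal abundance of the heaviest neutrino, this term can produce the observed baryon asymmetry with masses as low as 5, 10 and 20 TeV, without a resonance or see-saw cancellations.

## I. INTRODUCTION

The right-handed neutrinos $N_i$ of the see-saw mechanism can also account for the baryon asymmetry of the universe [1]. For a hierarchical spectrum, however, the CP asymmetry in their decays is bounded in terms of the light neutrino masses [2]. The standard scenario then requires masses above $4\times10^8$ GeV, even with a thermal initial abundance [3]. It is natural to ask whether the first corrections in the effective Lagrangian change this conclusion.

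One such correction is the electroweak moment $\zeta$ studied by Aparici, Kim, Santamaria and Wudka [4] (for later laboratory studies see, for instance, [5]). Besides deriving collider and stellar bounds, they found a CP asymmetry of order $g'\zeta m_N/2\pi$ in $N_2\to\ell\phi$. From it they identified a region of possible interest for leptogenesis, starting at $m_N\sim1$ TeV. They expected the effect to matter only for nearly degenerate neutrinos, and left open whether it can produce the baryon asymmetry.

The dipole scenarios that we know to work are of a different kind. Those based on dimension 6 operators need either very heavy neutrinos [6] or a resonance [7,8]. The dimension 5 scenario of [9] reaches the TeV scale using a resonance, additional light singlets and a second Higgs doublet.

Closest to our mechanism are models with a light singlet scalar, where an $N_k$–scalar loop gives a non-resonant asymmetry at the TeV scale or below [10–12]. Le Dall and Ritz [10] also pointed out that three-body decays contribute there at the same order as the vertex correction (see also [13]). We will use both ideas, together with the known suppression of washout in late decays (see, for instance, [14]).

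Below we obtain the full asymmetry at orders $g'\zeta Y^2$ and $\zeta^2Y^2$, where $Y$ is the neutrino Yukawa coupling. The first vanishes, which removes the basis of the region proposed in [4]. The second allows non-resonant leptogenesis with no light fields beyond the standard model (SM) and three right-handed neutrinos. The calculations are collected in the appendices.

## II. EFFECTIVE LAGRANGIAN AND DECAY WIDTHS

In terms of Majorana fields with masses $m_1<m_2<\dots$, and in the normalization of [4],

$$
\mathcal L=\mathcal L_{\rm SM}+\tfrac12\bar N(i\not\partial-m)N-\left(\bar\ell\,YP_RN\tilde\phi+{\rm h.c.}\right)+\bar N\sigma^{\mu\nu}(\zeta P_R+\zeta^\dagger P_L)N\,B_{\mu\nu}.\tag{1}
$$

The matrix $\zeta$ is complex and antisymmetric, and we set the other dimension 5 operators to zero. We take $D_\mu=\partial_\mu-ig'yB_\mu$ for hypercharge $y$. The $i$-th column of $Y$ is denoted by $Y_i$ and its norm by $|Y_i|$.

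We assume $m_i\gg v_0=174$ GeV, so that the SM particles can be treated as massless. We also assume that all mass splittings are much larger than the widths.

Let $q$ and $e$ be the momentum and polarization of the $B$. The tree amplitudes are

$$
\mathcal M(N_i\to\ell_\alpha\phi)=-Y_{\alpha i}\,\bar u_\ell P_Ru_i,\qquad
\mathcal M_\zeta\equiv\mathcal M(N_i\to N_kB)=-4\,\bar u_k\not q\not e^*(\zeta_{ki}P_R-\zeta^*_{ki}P_L)u_i .\tag{2}
$$

They give the total width $\Gamma_i=\Gamma^Y_i+\Gamma_i^\zeta$, where

$$
\Gamma^Y_i=\frac{|Y_i|^2m_i}{8\pi},\qquad
\Gamma^\zeta_i=\sum_kG_{ik}|\zeta_{ki}|^2,\qquad
G_{ik}=\frac2\pi\frac{(m_i^2-m_k^2)^3}{m_i^3}\,\theta(m_i-m_k).\tag{3}
$$

Leptogenesis depends on the lepton number produced per decay, summed over all final states:

$$
\epsilon_{i\alpha}=\frac{\Delta\Gamma_{i\alpha}}{\Gamma_i},\qquad
\Delta\Gamma_{i\alpha}=\sum_fL_\alpha(f)\,\Gamma(N_i\to f).\tag{4}
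$$

An on-shell $N_k$ in the final state is assigned $L_\alpha=0$. Its later decay adds $\epsilon_{k\alpha}$ times the branching ratio. This holds whatever its polarization, because integrated decay rates are rotationally invariant.

## III. CP ASYMMETRIES

### A. First order in the electroweak moment

Two final states with $L_\alpha=1$ contribute to (4) at order $g'\zeta Y^2$. In each, an amplitude $\mathcal M_0\propto Y_{\alpha i}$ interferes with an amplitude $\mathcal M_1$ that is linear in $\zeta$ and proportional to $Y_{\alpha k}$.

- For $f=\ell_\alpha\phi$, $\mathcal M_0$ is the tree amplitude and $\mathcal M_1$ is the vertex correction computed in [4].
- For $f=\ell_\alpha\phi B$, $\mathcal M_0$ describes radiation from the lepton or the scalar. $\mathcal M_1$ is the tree graph $N_i\to BN_k^*\to B\ell_\alpha\phi$, which has an absorptive part at the $N_k$ pole.

We write Abs for the absorptive part, taken with the couplings held fixed. In both cases unitarity gives

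$$
{\rm Abs}\,\mathcal M_1(f)=\frac12\int d\Phi_{N_kB}\,\mathcal M(N_kB\to f)\,\mathcal M_\zeta ,\tag{5}
$$

with spin sums understood. In the second case the $B$ is a spectator.

Consider now the amplitude $\mathcal M_\triangle$ for $N_i\to N_kB$ through an $\ell_\alpha\phi$ loop, keeping only one orientation of the lepton line. The same two states make up its absorptive part:¹

$$
{\rm Abs}\,\mathcal M_\triangle=\frac12\sum_{f=\ell_\alpha\phi,\ \ell_\alpha\phi B}\int d\Phi_f\,\mathcal M^*(N_kB\to f)\,\mathcal M_0(f).\tag{6}
$$

The CP-odd part of the rate into $f$ is $-m_i^{-1}\,{\rm Im}\int d\Phi_f\,\mathcal M_0^*\,{\rm Abs}\,\mathcal M_1$, and it has the opposite sign for the conjugate state. Using (5) and (6),

$$
\Delta\Gamma^{(1)}_{i\alpha}=-\frac2{m_i}\sum_k\int d\Phi_{N_kB}\ {\rm Im}\left\langle\mathcal M_\zeta\,({\rm Abs}\,\mathcal M_\triangle)^*\right\rangle ,\tag{7}
$$

where the brackets average over the initial spin.

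The loop is finite. In appendix A we find, with $d=m_i^2-m_k^2$,

$$
\mathcal M_\triangle=-\frac{g'Y^*_{\alpha k}Y_{\alpha i}}{16\pi^2}\,\bar u_k\not q\not e^*(f_RP_R+f_LP_L)u_i,\tag{8}
$$

$$
f_R=m_k\left(\frac{m_i^2\lambda}{d^2}-\frac1d\right),\quad
f_L=m_i\left(\frac1d-\frac{m_k^2\lambda}{d^2}\right),\quad
\lambda=\ln(-m_i^2-i0)-\ln(-m_k^2-i0).\tag{9}
$$

The $\ell\phi$ cut is that of the first logarithm and contributes $-\pi$ to ${\rm Im}\,\lambda$. The $\ell\phi B$ cut is that of the second and contributes $+\pi$. Inserting them separately in (7) and using (B1), we obtain

$$
\Delta\Gamma^{(1)}_{i\alpha}\Big|_{\ell\phi}=-\Delta\Gamma^{(1)}_{i\alpha}\Big|_{\ell\phi B}
=-\sum_{k<i}\frac{g'm_k(m_i^2-m_k^2)}{16\pi^2m_i^2}\,{\rm Im}\left[Y_{\alpha i}Y^*_{\alpha k}(\zeta^*_{ki}m_i+\zeta_{ki}m_k)\right].\tag{10}
$$

For $i=2$, the two-body term divided by $|Y_{\alpha2}|^2m_2/8\pi$ is precisely the asymmetry given in [4]. We thus confirm that result for the exclusive channel. The lepton number produced, however, is

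$$
\boxed{\Delta\Gamma^{(1)}_{i\alpha}=0}\tag{11}
$$

for each flavor, for arbitrary masses and phases, and for any number of generations.

The reason is that a finite loop of massless particles depends on the external masses only through powers and the ratio $(-m_i^2-i0)/(-m_k^2-i0)$, which has no phase. Additional SM loops, electroweak breaking or a thermal medium can lift the cancellation.

Even taken alone, either term in (10) is small once the decay $N_i\to N_kB$ is included in the width. Set $r=m_k/m_i$ and use $\Gamma_i\ge2(\Gamma_i^YG_{ik})^{1/2}|\zeta_{ki}|$. The contribution of a given $k$ to $\sum_\alpha|\epsilon_{i\alpha}|$ is then at most

$$
\frac{g'|Y_k|}{16\pi}\,r\sqrt{\frac{1+r}{1-r}},\tag{12}
$$

however large the moment is.

### B. Second order in the electroweak moment

At order $\zeta^2Y^2$, with no gauge couplings, the $B$ attaches only to heavy neutrinos. There are again exactly two contributions:

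- In $N_i\to\ell_\alpha\phi$, the tree graph interferes with the graph in which $N_i$ mixes into $N_j$ through an $N_kB$ loop.
- In $N_i\to\ell_\alpha\phi B$, the $N_k$ pole interferes with the exchange of another neutrino $N_j$.

Both are computed in appendix B. Their sum is

$$
\boxed{\Delta\Gamma^{(2)}_{i\alpha}=\frac1{8\pi}\sum_kG_{ik}\left(X^\alpha_{ik}-X^\alpha_{ki}\right)}\tag{13}
$$

where

$$
X^\alpha_{ik}=\sum_{j\ne i,k}\frac{m_i}{m_i^2-m_j^2}\,{\rm Im}\left[Y^*_{\alpha i}Y_{\alpha j}\left(m_i\,\zeta^*_{kj}\zeta_{ki}+m_j\,\zeta_{kj}\zeta^*_{ki}\right)\right].\tag{14}
$$

The first term in (13) is the two-body contribution and the second is the three-body one. They contain different couplings and do not cancel in general.

The indices $i,j,k$ must all differ, so (13) vanishes for two generations. It also vanishes for the lightest neutrino.

### C. Upper bound

We now take three generations and study the heaviest state. Define $r_k=m_k/m_3$ and $\Lambda=1/|\zeta_{12}|$. Let $\hat m$ be the largest eigenvalue of $v_0^2\sum_{j=1,2}Y_jY_j^\dagger/m_j$. If $N_1$ and $N_2$ generate the light masses without cancellations (a real matrix in the parametrization of [16]), then $\hat m=m_{\rm atm}\simeq0.050$ eV.

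The two-body term in (13) has the form $(8\pi)^{-1}{\rm Im}\,[Y^*_{\alpha3}\sum_jc_jY_{\alpha j}]$, with

$$
|c_j|\le\frac{G_{3k}|\zeta_{k3}|}{\Lambda(1-r_j)},\qquad\{j,k\}=\{1,2\}.
$$

The combination $m_jG_{3k}/(1-r_j)^2$ is largest for $j=2$. The Cauchy–Schwarz inequality therefore gives

$$
\sum_\alpha\Big|Y^*_{\alpha3}\sum_jc_jY_{\alpha j}\Big|
\le|Y_3|\frac{\sqrt{\hat m}}{v_0}\Big(\sum_jm_j|c_j|^2\Big)^{1/2}
\le\frac{|Y_3|\sqrt{\hat m\,m_2\,G_{31}\Gamma_3^\zeta}}{v_0\Lambda(1-r_2)} .
$$

Using (3) and $2(\Gamma_3^Y\Gamma_3^\zeta)^{1/2}\le\Gamma_3$, we find for the two-body term

$$
\boxed{\sum_\alpha|\epsilon_{3\alpha}|\le\epsilon_{\max}=\frac{m_3}{4\pi\Lambda}\,\frac{\sqrt{\hat m\,m_2}}{v_0}\,\frac{(1-r_1^2)^{3/2}}{1-r_2}}\tag{15}
$$

For the three-body term we use $|Y_1||Y_2|\le\hat m\sqrt{m_1m_2}/v_0^2$ and $\Gamma_3\ge2\sqrt{G_{31}G_{32}}\,|\zeta_{13}\zeta_{23}|$. It adds at most

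$$
\frac{\hat m\sqrt{m_1m_2}}{16\pi v_0^2}\ \frac{G_{31}m_1+G_{32}m_2}{(m_2-m_1)\sqrt{G_{31}G_{32}}}.\tag{16}
$$

This is quadratic in the see-saw Yukawa couplings, like the standard asymmetry [2,17]. In contrast, (15) is linear in them, which is what makes a low mass scale possible.

The bound is attained. With $U$ the lepton mixing matrix and $m_{\rm sol}\simeq8.7$ meV, choose

$$
Y_{\alpha1}=iU_{\alpha2}\frac{\sqrt{m_{\rm sol}m_1}}{v_0},\quad
Y_{\alpha2}=iU_{\alpha3}\frac{\sqrt{m_{\rm atm}m_2}}{v_0},\quad
Y_3=icY_2,\quad\zeta_{23}=0,\quad\Gamma^Y_3=\Gamma^\zeta_3,\tag{17}
$$

with $c$, $\zeta_{12}$ and $\zeta_{13}$ positive. Only $X^\alpha_{31}$ contributes, and

$$
\epsilon_{3\alpha}=-|U_{\alpha3}|^2\,\epsilon_{\max}.\tag{18}
$$

For $c\ll1$ these couplings reproduce the oscillation data with normal ordering. The asymmetry does not depend on $c$, so the lifetime of $N_3$ can be chosen freely.

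## IV. COSMOLOGICAL CONSIDERATIONS

### A. Late decays of the heaviest neutrino

The asymmetry produced by a heavier neutrino is usually erased by the lighter ones. This is avoided if $N_3$ decays at $T\ll m_1$ but before sphalerons freeze out at $T\simeq132$ GeV [18].

We take $m_1:m_2:m_3=1:2:4$ and $\hat m=m_{\rm atm}$, for which

$$
\epsilon_{\max}=1.17\times10^{-7}\left(\frac{100\ {\rm TeV}}\Lambda\right)\left(\frac{m_3}{20\ {\rm TeV}}\right)^{3/2}.\tag{19}
$$

The term (16) is then $7\times10^{-13}\,(m_3/20\ {\rm TeV})$. We neglect it together with the standard asymmetries, which are of similar size.

We assume no initial asymmetry and an initial abundance $n_3/s=\mathcal Y_0=3.7\times10^{-3}$. This is slightly below the abundance of a Majorana fermion that decouples while relativistic. It is an input, which could be supplied by inflaton decay or by any interaction that produces $N_3$ in pairs.

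The background evolves according to

$$
\dot n_3+3Hn_3=-\Gamma_3n_3,\qquad
\dot\rho_R+4H\rho_R=\Gamma_3m_3n_3,\qquad
H=\frac{T^2}{M_*}\sqrt{1+\frac{m_3n_3}{\rho_R}},\tag{20}
$$

where $M_*=7.1\times10^{17}$ GeV for $g_*=106.75$. We define the decay temperature $T_d$ by $\Gamma_3=2T_d^2/M_*$.

Let $Q_\alpha$ be the comoving charge $L_\alpha-B/3$ divided by the initial entropy, and let $Q=\sum_\alpha Q_\alpha$. Including inverse decays into $N_1$ and $N_2$,

$$
\dot Q_\alpha=\epsilon_{3\alpha}\mathcal Y_0\Gamma_3e^{-\Gamma_3t}-w_\alpha\left(\frac{Q_\alpha}3+\frac{20}{711}Q\right),\qquad
w_\alpha=\frac6{\pi^2}\sum_{j=1,2}\frac{|Y_{\alpha j}|^2m_j}{8\pi}\,\frac{m_j^2}{T^2}K_1\!\left(\frac{m_j}T\right).\tag{21}
$$

The bracket expresses $\mu_{\ell_\alpha}+\mu_\phi$ in terms of the charges when all SM reactions are in equilibrium [19]. Its eigenvalues are $1/3$ on flavor differences and $33/79$ on the flavor sum. At freeze-out, $B/(B-L)$ lies between $12/37$ and $28/79$ [19,20].

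### B. The baryon asymmetry

In appendix C we bound the solution of (20) and (21) from both sides. For any couplings with $\hat m=m_{\rm atm}$,

$$
\frac{|n_B|}s\le\frac{28}{79}\times1.07\;\mathcal Y_0\,\epsilon_{\max}\simeq1.40\times10^{-3}\,\epsilon_{\max}.\tag{22}
$$

For the couplings (17), with $T_d=m_1/20$ and $m_3\ge20$ TeV,

$$
\frac{n_B}s\ge\frac{12}{37}\times\frac{0.76}{1.28}\;\mathcal Y_0\,\epsilon_{\max}\simeq7.1\times10^{-4}\,\epsilon_{\max}.\tag{23}
$$

The factor $0.76$ accounts for washout and for decays after sphaleron freeze-out. The factor $1.28$ accounts for the entropy released by $N_3$.

The observed value is $n_B/s=8.7\times10^{-11}$ [21], and any excess can be removed by reducing the phase of $Y_3$ relative to $Y_2$. Hence, for $m_3\ge20$ TeV, the largest $\Lambda$ at which these equations reproduce the observed value satisfies

$$
\boxed{95\ {\rm TeV}\ \le\ \Lambda_{\max}\left(\frac{20\ {\rm TeV}}{m_3}\right)^{3/2}\le\ 190\ {\rm TeV}}\tag{24}
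$$

At the lower end of the mass range, an explicit successful point is

$$
(m_1,m_2,m_3)=(5,10,20)\ {\rm TeV},\quad\Lambda=95\ {\rm TeV},\quad|Y_3|\simeq1.1\times10^{-8},\quad\zeta_{13}m_3\simeq2.9\times10^{-9}.\tag{25}
$$

The two couplings of $N_3$ are of comparable size. Their smallness is protected by the symmetry $N_3\to-N_3$.

### C. Range of validity

Equation (21) is a leading-order Boltzmann equation. For the parameters leading to (23), the effects it omits are small:

- The decays occur at $T\sim m_3/80$, so the vacuum asymmetry applies.
- Inverse decays into $N_3$ are controlled by $\Gamma_3M_*/m_3^2\simeq3\times10^{-4}$.
- Non-resonant $\Delta L=2$ scatterings have rates below about $HT/(10^{12}\ {\rm GeV})$.
- The non-resonant reaction $\ell\phi\to N_2^*\to N_1B$ has the same Boltzmann factor as $\ell\phi\to N_1$ and is further suppressed by $T^2/\Lambda^2$.

The numerical coefficients in (21) hold for $T\lesssim10^5$ GeV. This covers all but 2% of the decays when $m_3\le10^3$ TeV. At higher masses (24) should be read as an estimate.

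Along the lower limit in (24), $m_3/\Lambda$ decreases from $0.21$ at $m_3=20$ TeV to $0.03$ at $10^3$ TeV. The loop parameter $(2/\pi)(m_3/\Lambda)^2$ therefore stays below 3%.

According to the estimates of [4], a moment of this size requires a strongly coupled origin, and operators of higher dimension could then give sizable corrections at the lowest masses. A weakly coupled origin requires $\Lambda>16\pi^2m_3$. Extrapolating the lower limit in (24), this becomes possible for $m_3\gtrsim2\times10^7$ GeV.

## V. SUMMARY OF RESULTS, PROSPECTS AND CONCLUSIONS

We have determined the lepton asymmetry induced by the electroweak moment through second order in the moment, working at each order with the fewest possible SM couplings. Our conclusions are the following.

i) The first-order asymmetry in $N_i\to\ell\phi$ is cancelled, flavor by flavor, by $N_i\to\ell\phi B$.

ii) The second-order asymmetry is given by (13) and needs three generations. For the heaviest of three neutrinos its leading part obeys the optimal bound (15), which is linear in the see-saw Yukawa coupling.

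iii) No degeneracy is needed for leptogenesis. With a thermal abundance of $N_3$ the mechanism works at $m_1=5$ TeV, almost five orders of magnitude below the standard bound for a thermal abundance [3].

iv) For mass ratios $1:2:4$, eq. (24) locates the boundary of the successful region within a factor of two. At $m_3=20$ TeV it lies more than three orders of magnitude below the value $\Lambda\sim10^6$ TeV suggested by the first-order estimate of [4]. The collider and stellar bounds of that paper are not affected.

Several questions remain open.

a) We have not computed the first-order asymmetry that remains after additional SM loops are included. In view of (12) it should be negligible at the point (25), but it could compete with (15) for much smaller $m_3/\Lambda$.

b) At $T\sim m_i$ the plasma can lift the cancellation (11). That regime requires a finite-temperature calculation.

c) We have not derived the abundance of $N_3$. The remaining dimension 5 operator of right-handed neutrinos, $(\phi^\dagger\phi)\bar N_3N_3$, produces it without making it decay and may provide a complete thermal history.

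## Appendix A: Loop calculation

Let $p$ and $p'=p-q$ be the momenta of $N_i$ and $N_k$. Adding emission from the lepton and from the scalar, and summing over the doublet,

$$
i\mathcal M_\triangle=g'Y^*_{\alpha k}Y_{\alpha i}\int\frac{d^4l}{(2\pi)^4}\,
\frac{\bar u_k\left[(\not p'-\not l)\not e^*(\not p-\not l)-\not l\,(p+p'-2l)\cdot e^*\right]P_Ru_i}{l^2\,(p-l)^2\,(p'-l)^2}.\tag{A1}
$$

For $e^*\to q$ the integrand reduces to $(\not p'-2\not l)/[l^2(p'-l)^2]$ minus the same expression with $p'\to p$. Each of these integrates to zero in dimensional regularization. The amplitude is therefore gauge invariant and, for a real $B$, has the dipole form (8).

Between the spinors, $\not q\not e^*P_{R,L}$ equals $2p\cdot e^*P_{R,L}$ plus terms proportional to $\not e^*$. It is thus enough to follow the terms containing $p\cdot e^*$.

Assign Feynman parameters $x,y,z$ to $(p-l)^2$, $(p'-l)^2$ and $l^2$. The terms quadratic in the shifted loop momentum are proportional to $\not e^*$. In the others we can set $l=xp+yp'$. After using the Dirac equation, each of the two terms in the bracket of (A1) contributes

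$$
-2z\,(p\cdot e^*)\,(y\,m_kP_R+x\,m_iP_L).
$$

The momentum integral gives $-i/(16\pi^2\Delta)$, with $\Delta=-z(xm_i^2+ym_k^2)-i0$. The factor $z$ cancels. Setting $u=x/(x+y)$ we obtain (8), with

$$
f_R=\int_0^1\frac{m_k(1-u)\,du}{um_i^2+(1-u)m_k^2},\qquad
f_L=\int_0^1\frac{m_i\,u\,du}{um_i^2+(1-u)m_k^2}.\tag{A2}
$$

These integrals are manifestly finite and real, and they equal (9).

The triangle has a third cut, in $q^2$. It does not contribute to (6), because at $q^2=0$ the two cut particles are collinear and their coupling to a transverse $B$ vanishes.

## Appendix B: Decay rates

### 1. $N_i\to N_kB$

Let $\mathcal M_a=\bar u_k\not q\not e^*(a_RP_R+a_LP_L)u$, and define $\mathcal M_b$ similarly with initial spinor $u'$. We use

$$
\sum_e\not e\not q(\not p'+m_k)\not q\not e^*=4(p'\cdot q)\not q,\qquad
2p'\cdot q=d,\qquad
\int d\Phi_{N_kB}\,q^\mu=\frac{d^2p^\mu}{16\pi m_i^4}.
$$

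Summing over final spins,

$$
\int d\Phi_{N_kB}\,\mathcal M_b^*\mathcal M_a=\frac{G_{ik}}{16m_i}\,\bar u'\not p\,(b_R^*a_RP_R+b_L^*a_LP_L)\,u .\tag{B1}
$$

For $u'=u$, the spin average replaces $\bar u\not pP_{R,L}u$ by $m_i^2$. This yields (3) and (10).

### 2. $N_i\to\ell_\alpha\phi$

By unitarity and (B1), the absorptive part of the $N_i\to N_j$ transition is

$$
\not p\,(A_{ji}P_R+A_{ji}^*P_L),\qquad A_{ji}=\sum_k\frac{G_{ik}}{2m_i}\,\zeta^*_{kj}\zeta_{ki}.
$$

Attaching the $N_j$ propagator and the Yukawa vertex amounts to the replacement

$$
Y_{\alpha i}\to Y_{\alpha i}-i\sum_{j\neq i}Y_{\alpha j}\frac{m_i^2A_{ji}+m_im_jA^*_{ji}}{m_i^2-m_j^2}\tag{B2}
$$

in (2). For antileptons the couplings are conjugated but the explicit $i$ is not. Since $\Gamma(N_i\to\ell_\alpha\phi)=|Y_{\alpha i}|^2m_i/16\pi$, the difference of the two rates is

$$
\frac{m_i}{4\pi}\sum_{j\ne i}\frac{{\rm Im}\left[Y^*_{\alpha i}Y_{\alpha j}(m_i^2A_{ji}+m_im_jA^*_{ji})\right]}{m_i^2-m_j^2}
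=\frac1{8\pi}\sum_kG_{ik}X^\alpha_{ik}.\tag{B3}
$$

As a check, the substitution $A\to Y^\dagger Y/16\pi$ gives the standard self-energy asymmetry [17].

### 3. $N_i\to\ell_\alpha\phi B$

Now let $p'$ be the momentum of the $\ell\phi$ pair. Define $s=p'^2$ and $D_j=1/(s-m_j^2+im_j\Gamma_j)$. The amplitude is

$$
\mathcal M=-4\,\bar u_\ell\left[a\not q\not e^*P_R-b\not p'\not q\not e^*P_L\right]u_i,\qquad
a=\sum_jY_{\alpha j}m_j\zeta_{ji}D_j,\quad b=\sum_jY_{\alpha j}\zeta^*_{ji}D_j .
$$

The two terms produce opposite $B$ helicities and do not interfere. Integrating over the $\ell\phi$ phase space and summing over the doublet replaces $\not p_\ell$ by $\not p'/8\pi$. The spin-summed square is then $(4/\pi)(m_i^2-s)^2(|a|^2+s|b|^2)$, so that

$$
\frac{d\Gamma}{ds}=\frac{(m_i^2-s)^3}{16\pi^3m_i^3}\left(|a|^2+s|b|^2\right).\tag{B4}
$$

The square of the $N_k$ pole integrates to $\Gamma(N_i\to N_kB)\,{\rm BR}(N_k\to\ell_\alpha\phi)$, as it must.

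For narrow resonances ${\rm Im}\,D_k=-\pi\delta(s-m_k^2)$. Hence, for any coefficients $c_j$,

$$
\Big|\sum_jc_jD_j\Big|^2-\Big|\sum_jc^*_jD_j\Big|^2=4\pi\sum_k\sum_{j\ne k}\frac{{\rm Im}(c_kc_j^*)}{m_k^2-m_j^2}\,\delta(s-m_k^2).
$$

Applying this to $a$ and $b$, the difference of the integrated rates is

$$
\frac1{8\pi}\sum_k\sum_{j\ne k}\frac{G_{ik}m_k}{m_k^2-m_j^2}\,{\rm Im}\left[Y_{\alpha k}Y^*_{\alpha j}(m_j\zeta_{ki}\zeta^*_{ji}+m_k\zeta^*_{ki}\zeta_{ji})\right]
=-\frac1{8\pi}\sum_kG_{ik}X^\alpha_{ki},\tag{B5}
$$

where we used the antisymmetry of $\zeta$. Adding (B3) and (B5) gives (13).

## Appendix C: Bounds on the solution of the Boltzmann equations

### 1. Survival of an injected charge

Suppose that charges $p_\alpha\ge0$, with $\sum_\alpha p_\alpha=1$, are injected at time $t_0$. Let $R(t)$ be the total charge left at time $t$. Define

$$
\Omega_\alpha(t',t)=\int_{t'}^tw_\alpha\,dt'',\qquad\Omega=\sum_\alpha\Omega_\alpha(t_0,\infty).
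$$

Equation (21) implies

$$
R(t)=\sum_\alpha p_\alpha e^{-\Omega_\alpha(t_0,t)/3}-\frac{20}{711}\sum_\alpha\int_{t_0}^tdt'\,w_\alpha(t')\,e^{-\Omega_\alpha(t',t)/3}R(t').
$$

The first term lies between $\max(0,1-\Omega/3)$ and $1$. The kernel of the second term is non-negative, and its integral is at most $\min(\beta,20\Omega/711)$ with $\beta=20/79$.

On any finite time interval, let $R_+=\sup R$ and $R_-=\max(0,-\inf R)$. Then $R_+\le1+\beta R_-$ and $R_-\le\beta R_+$, so $R_+\le1/(1-\beta^2)$. It follows that

$$
-0.28\le R\le1.07,\qquad1-R\le\min(1.28,\ 0.364\,\Omega).\tag{C1}
$$

By linearity, $|Q|\le1.07\,\mathcal Y_0\sum_\alpha|\epsilon_{3\alpha}|$. Since the entropy cannot decrease, this proves (22).

### 2. Temperature and entropy

From here on we take the parameters of (23). Define $\tau=\Gamma_3t$, $\omega=m_3n_3/\rho_R$ and $\delta=m_3\mathcal Y_0/T_d=0.296$. Equations (20) give

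$$
\frac d{dt}\frac1H=\frac32+\frac1{2(1+\omega)}.\tag{C2}
$$

Thus $1/H\le2t$, which means $T^2\ge T_d^2/(\tau\sqrt{1+\omega})$. Since $\rho_R=3sT/4$,

$$
\omega\le\frac{4m_3\mathcal Y_0e^{-\tau}}{3T}\le\frac43\,\delta\sqrt\tau\,e^{-\tau}(1+\omega)^{1/4}\le0.17\,(1+\omega)^{1/4}.
$$

Hence $\omega<0.18$, and (C2) gives $1/H\ge1.9237\,t$. Combining the two bounds on $H$,

$$
0.92\le\tau\,T^2/T_d^2\le1.04.\tag{C3}
$$

The comoving entropy therefore grows by a factor

$$
1+m_3\mathcal Y_0\int_0^\infty\frac{e^{-\tau}d\tau}T\le1+\frac{\sqrt\pi\,\delta}{2\sqrt{0.92}}<1.28.\tag{C4}
$$

For $T_d\ge250$ GeV, sphalerons remain active at least until $\tau=0.92\,(250/132)^2\simeq3.3$. By then the undecayed fraction of $N_3$ is below $0.037$.

### 3. Washout

Let $z=(m_1/T_d)\sqrt{\tau/1.04}$, so that $m_1/T\ge z$ by (C3). The function $x^2K_1(x)$ decreases for $x\ge6$. For an injection at $z\ge6$ we therefore have

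$$
\Omega\le\frac{6\times1.04}{\pi^2}\left[\kappa_1I(z)+\kappa_2I(2z)\right],\qquad
I(z)=\int_z^\infty x^3K_1(x)\,dx,
$$

where $\kappa_j=\Gamma_j^YM_*/m_j^2$. The couplings (17) give $\kappa_1<8.2$ and $\kappa_2<47$.

The function $\sqrt x\,e^xK_1(x)$ is decreasing, and $6^3K_1(6)<0.291$. Together with $(x/6)^{5/2}\le e^{5(x-6)/12}$, this gives

$$
x^3K_1(x)\le0.291\,e^{-7(x-6)/12}\qquad(x\ge6).
$$

Consequently $I(z)\le0.5\,e^{-7(z-6)/12}$. The corresponding bound on $I(2z)$ is smaller by a factor of at least $e^{7/2}$. Hence

$$
\Omega\le3.05\,e^{-7(z-6)/12}.
$$

We use the first entry of the minimum in (C1) for $z<6$ and the second for $z>6$. The fraction of the asymmetry lost to washout is then at most

$$
1.04\,\frac{T_d^2}{m_1^2}\left[1.28\times36+0.364\times3.05\int_6^\infty2z\,e^{-7(z-6)/12}dz\right]<79\,\frac{T_d^2}{m_1^2}<0.20 .
$$

By (18) the source has the same sign in all flavors, so (C1) applies with $p_\alpha=|U_{\alpha3}|^2$. At sphaleron freeze-out,

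$$
-Q\ge(1-0.037-0.20)\,\mathcal Y_0\epsilon_{\max}>0.76\,\mathcal Y_0\epsilon_{\max}.
$$

Together with (C4), this proves (23).

---

¹ One-loop transition moments of heavy neutrinos and their absorptive parts were studied in the broken phase in [15], in connection with the polarization of the emitted photon.

## References

[1] M. Fukugita and T. Yanagida, Phys. Lett. B **174**, 45 (1986).

[2] S. Davidson and A. Ibarra, hep-ph/0202239.

[3] W. Buchmüller, P. Di Bari and M. Plümacher, hep-ph/0401240.

[4] A. Aparici, K. Kim, A. Santamaria and J. Wudka, Phys. Rev. D **80**, 013010 (2009), arXiv:0904.3244.

[5] D. Barducci, E. Bertuzzo, M. Taoso and C. Toni, arXiv:2209.13469.

[6] N. F. Bell, B. Kayser and S. S. C. Law, arXiv:0806.3307.

[7] D. Choudhury, N. Mahajan, S. Patra and U. Sarkar, arXiv:1104.1851.

[8] R. Takada, arXiv:2603.01652.

[9] D. Borah and A. Dasgupta, arXiv:2501.13150.

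[10] M. Le Dall and A. Ritz, arXiv:1408.2498.

[11] T. Alanne, T. Hugle, M. Platscher and K. Schmitz, arXiv:1812.04421.

[12] A. Spalding, arXiv:2609.24990.

[13] J. Racker, arXiv:1811.00280.

[14] J. Racker, arXiv:1308.1840.

[15] S. Balaji, M. Ramirez-Quezada and Y.-L. Zhou, arXiv:1910.08558 and arXiv:2008.12795.

[16] J. A. Casas and A. Ibarra, hep-ph/0103065.

[17] L. Covi, E. Roulet and F. Vissani, hep-ph/9605319.

[18] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[19] J. A. Harvey and M. S. Turner, Phys. Rev. D **42**, 3344 (1990).

[20] S. Yu. Khlebnikov and M. E. Shaposhnikov, hep-ph/9607386.

[21] Planck Collaboration, arXiv:1807.06209.
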